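# Cheap Talk with a Constant Number of Actions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of optimal cheap talk when the receiver has a fixed number of actions, answering an open question of Babichenko, Talgam-Cohen, Xu, and Zabarnyi. The problem is tractable with three actions and NP-hard with four.

With three actions, every equilibrium outcome is a mixture of outcomes of equilibria that use at most three messages. Any linear objective can therefore be optimized over equilibria in polynomial time. With four actions, it is strongly NP-complete to decide whether communication can influence the receiver at all. For utilities in $[0,1]$, it is also NP-hard to distinguish an optimal sender payoff of at least $1-\varepsilon$ from one of at most $\varepsilon$.

For every fixed number of actions, allowing approximate incentives gives a polynomial-time approximation scheme. With six actions, the gap between $\varepsilon$ and $1-\varepsilon$ persists under inverse-polynomial incentive errors, so the scheme cannot be made fully polynomial unless P = NP.

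## 1 Introduction

Consider a town that must decide whether to leave an old bridge alone, repair it, widen it, or replace it. An engineering firm has inspected the bridge. Its findings can take many forms, and they determine both what is best for the town and what is profitable for the firm. The report cannot be verified. Is there an equilibrium in which it affects the decision, and how much can either party gain?

With only four options, this looks like a small problem. One might expect each report to amount to one of four recommendations. That would be correct if the firm could commit to a reporting policy. Without commitment, the town may have to randomize to keep the firm honest, and different reports may lead to many different lotteries over the same four options.

Babichenko, Talgam-Cohen, Xu, and Zabarnyi [1] began the systematic algorithmic study of cheap talk. They proved that finding a sender-optimal equilibrium is NP-hard when the numbers of states and actions both grow. They also gave efficient algorithms for a constant number of states and for two actions. They asked whether a polynomial-time algorithm exists for every constant number of actions [1, Section 1.1]. We show that the answer is negative unless P = NP, and we locate the boundary exactly.

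**Three actions and four actions.** With three actions, the lotteries available to the sender span a polygon. Decomposing it into triangles and segments decomposes the equilibrium, so three messages suffice for optimization. With four actions, the number of messages needed can be linear in the number of states. Deciding whether communication can matter is then NP-complete, and the sender's optimum admits no nontrivial additive approximation.

**Penalties that are never paid.** The reductions parallel an idea in Geffner's study of payment commitments [6]: penalties attached to outcomes that never occur can dictate recommendations at no realized cost. Plain cheap talk has no contracts, so we build our penalties into the payoff table. Auxiliary states make the receiver's expected payoff equal to the negative of a sum of nonnegative penalties. Since he can secure zero, every penalty vanishes in equilibrium. This confines each state to a set of lotteries of our choosing, and lets a few actions imitate arbitrarily many.

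### 1.1 Related Work

**Cheap talk and computation.** The model is the finite version of that of Crawford and Sobel [3]. The closest work is [1], which proves hardness of approximating the sender's payoff and welfare within certain constants. It also proves that it is hard to decide whether the receiver can improve on babbling. Those reductions use unboundedly many actions. We obtain all three conclusions with four actions, and enlarge the sender's gap to essentially the whole payoff range.

Lipnowski and Ravid [10] characterize the sender's optimum when her utility is state-independent. When the sender can commit to disclosure [8], explicitly given instances are solved by linear programming; see [4].

**Menus of lotteries.** Lahr and Niemeyer [9] relate extreme points of screening problems to Minkowski-indecomposable convex sets. For lotteries over three alternatives, their extreme mechanisms have at most three menu items. With four alternatives, extreme mechanisms are dense in a rich class. Our three-action theorem uses the same classical geometry [11, Section 3.2]. The additional point is that the decomposition preserves the incentives of a receiver who cannot commit. Their principal does commit, which for finitely many types gives a linear program for any number of alternatives.

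**Techniques.** Our penalties, which resemble the off-path penalties of [6], are weighted sums of incentive constraints. These are familiar from duality in mechanism design, which Glazer and Rubinstein [7] use to support an optimal rule as an equilibrium. Cones over the moment curve [12] and the encoding of exact covers by products of primes [5] are standard.

## 2 Model

A *sender-receiver game* is a tuple $\Gamma=(\Theta,A,p,u_S,u_R)$ with $n$ states, $k$ actions, a full-support prior $p$, and utilities $u_S,u_R:\Theta\times A\to\mathbb R$. Utilities extend linearly to lotteries. The sender (she) observes the state and sends a costless message. The receiver (he) observes the message and acts.

### 2.1 Equilibrium

A profile $(x,q)$ specifies a finite message set $M$, the probability $x_{\theta m}$ of message $m$ in state $\theta$, and a response $q_m\in\Delta(A)$ to each message. The *menu* is $Q=\{q_m:m\in M\}$. State $\theta$ *uses* $m$, and the lottery $q_m$, if $x_{\theta m}>0$.

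The profile is an *equilibrium* if

$$
x_{\theta m}>0\ \Longrightarrow\ u_S(\theta,q_m)\ge u_S(\theta,q_{m'})\quad\text{for all }m'\in M,\tag{S}
$$

$$
q_m(a)>0\ \Longrightarrow\ \sum_\theta p(\theta)x_{\theta m}\bigl(u_R(\theta,a)-u_R(\theta,b)\bigr)\ge0\quad\text{for all }b\in A.\tag{R}
$$

We allow unused messages. Deleting them leaves a perfect Bayesian equilibrium in the sense of [1]. As in that paper, and unlike in [6], no tie-breaking rule is imposed.

The *outcome* is the family of lotteries $y_\theta=\sum_mx_{\theta m}q_m$. An equilibrium is *influential* if $y_\theta$ depends on $\theta$. A *linear objective* is a linear function of the outcome, such as either player's expected payoff or their sum, the *welfare*. The receiver's *babbling payoff* is $\max_a\sum_\theta p(\theta)u_R(\theta,a)$.

For utilities in $[0,1]$, a profile is a *$\delta$-equilibrium* if neither player can gain more than $\delta$ in ex ante expected utility by deviating.

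### 2.2 Computational conventions

Priors, utilities, and objectives are explicit tables of rationals in binary. Duplicating an action changes neither the attainable payoffs nor the existence of an influential equilibrium, provided that copies are identified in the outcome. In Appendix D we use a different padding that avoids this identification.

## 3 Main Results

Table 1 summarizes the results for exact equilibria. We describe the arguments here and give full proofs in the appendices.

| Actions | Existence of an influential equilibrium | Optimal sender payoff, receiver payoff, or welfare | Messages needed for optimality |
|---|---|---|---|
| $k\le3$ | Polynomial time | Polynomial time | At most $3$ |
| Fixed $k\ge4$ | Strongly NP-complete | NP-hard | Can exceed $n/6$ |

*Table 1: Complexity by number of actions. The sender's problem for $k=2$ was solved in [1].*

### 3.1 Three Actions

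**Theorem 1.** *Let $k\le3$. The outcome of every equilibrium is a convex combination of outcomes of equilibria that use at most three messages and give the receiver the same payoff. In polynomial time, one can compute an equilibrium maximizing any given linear objective and decide whether an influential equilibrium exists.*

The convex hull of the menu is a weighted Minkowski average of triangles, segments, and points in $\Delta(A)$. A lottery that is optimal for the sender decomposes into lotteries that are optimal in each summand. Their supports can only shrink, so the receiver remains willing to play them. See Appendix B.

### 3.2 Four Actions

**Theorem 2.** *For every fixed $k\ge4$, deciding whether a game with $k$ actions has an influential equilibrium is NP-complete. Hardness holds with a uniform prior and integer utilities bounded by a polynomial in $n$.*

The penalties confine the relevant lotteries to $N$ rays leaving a default action. Let $t_i$ measure how far the menu extends along ray $i$. We connect consecutive rays, cyclically, by groups of states called *links*.

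One link necessarily benefits the receiver at one ray and harms him at the next. He must break even at every ray, so each of the other links has to pass this imbalance along. A link can do so only if one of its sender types is indifferent between its two rays. This happens at exactly two values of $t_{i+1}/t_i$. The ratios multiply to one around the cycle, and choosing them encodes an exact cover. See Appendices C and D.

**Corollary 1.** *Fix $k\ge4$ and $\varepsilon\in(0,1/2)$. For games with $k$ actions and utilities in $[0,1]$, it is NP-hard to distinguish the following cases:*

1. *Some equilibrium gives the sender at least $1-\varepsilon$.*
2. *Every equilibrium has welfare, and hence sender payoff, at most $\varepsilon$.*

*The same holds with $\varepsilon=2^{-n}$.*

Thus, unless P = NP, no efficient algorithm finds an equilibrium within an additive constant smaller than $1$ of the sender's optimum. Nor can one guarantee an inverse-polynomial fraction of that optimum.

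The construction also shows that Theorem 1 has no structural analogue for four actions.

**Corollary 2.** *There are four-action games with arbitrarily large $n$ in which influential equilibria exist and each of them uses more than $n/6$ messages.*

In these games the receiver always obtains his babbling payoff. A small perturbation makes his problem hard as well (Appendix E).

**Proposition 1.** *For every fixed $k\ge4$, it is NP-complete to decide whether some equilibrium gives the receiver more than his babbling payoff.*

### 3.3 Approximate Incentives

Relaxing incentives by a constant restores tractability, by a routine discretization (Appendix A).

**Proposition 2.** *Fix $k$ and $\delta>0$. Given a game with $k$ actions and utilities in $[0,1]$, one can compute in polynomial time a $\delta$-equilibrium whose sender payoff is at least the optimal equilibrium payoff minus $\delta$.*

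The running time is exponential in a power of $1/\delta$. The next theorem rules out a polynomial dependence. It also shows that hardness for a constant number of actions does not rest on exact indifference.

**Theorem 3.** *Fix $k\ge6$ and $\varepsilon\in(0,1/2)$. There is a constant $c$ such that, for games with $k$ actions and utilities in $[0,1]$, it is NP-hard to distinguish the following cases:*

1. *Some exact equilibrium gives the sender at least $1-\varepsilon$.*
2. *Every $n^{-c}$-equilibrium gives the sender at most $\varepsilon$.*

With six actions, any two rays can be linked. We can then encode a Boolean formula directly, using only two lengths along the rays. See Appendix F.

## 4 Connection to Payment Commitments

In [6], a sender makes a recommendation credible by promising to burn money whenever another action is taken. The promise restricts her behavior and is never carried out. Our construction reproduces this effect without an enforcer.

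Normalize the default action to give payoff zero, and suppose it belongs to the menu. To force state $\theta$ into the hyperplane $e\cdot q=0$, add $e\cdot q$ to the receiver's payoff in that state. Then introduce an equally likely state in which the sender receives $e\cdot q$ and the receiver receives $-e\cdot q$. The combined effect on the receiver is proportional to

$$
e\cdot y_\theta-\max_{q\in Q}e\cdot q\le0 .
$$

When all such terms vanish, $\theta$ uses only maximizers of $e\cdot q$. Applying the same device to a state that receives the default action makes the maximum zero.

The two papers together show that commitment can move complexity in either direction. With two actions, plain cheap talk is easy [1], while optimizing deterministic sender payments is NP-hard [6]. With four actions, plain cheap talk is inapproximable, while privately randomized sender payments can be optimized in polynomial time [6].

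## 5 Conclusion

Unless P = NP, optimal cheap talk is tractable for a fixed number of actions exactly when that number is at most three. From four actions on, even deciding whether advice can affect the decision is hard.

Two questions remain. Theorem 3 does not cover four or five actions, where a fully polynomial scheme for approximate equilibria is not excluded. Our instances also contain states in which the players' interests are sharply opposed. It would be useful to know which forms of alignment restore tractability.

## AI assistance

This paper, including its proofs, was written by Claude, an AI model developed by Anthropic.

## Appendix A. Basic Facts and Proof of Proposition 2

For the sender's payoff, the message bound and NP membership below appear in [1].

**Lemma 1.** *Fix a linear objective.*

1. *Every equilibrium can be replaced by one with the same menu, at most $n$ used messages, and no smaller objective value.*
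2. *For fixed $k$ and $\ell$, an optimal equilibrium among those with $\ell$ messages can be computed in polynomial time.*
3. *Deciding whether some equilibrium has objective value greater than a given threshold is in NP.*

*Proof.* For part 1, multiply the column $(x_{\theta m})_\theta$ of each used message by $\lambda_m\ge0$, subject to $\sum_m\lambda_mx_{\theta m}=1$ for all $\theta$. This preserves (S) and (R). The feasible $\lambda$ form a nonempty polytope with $n$ equality constraints. An optimal vertex has at most $n$ nonzero coordinates.

For fixed $x$, the equilibrium responses $q$ form a polytope $P_x\subseteq\Delta(A)^M$. It is cut out by hyperplanes of the forms

$$
u_S(\theta,q_m)=u_S(\theta,q_{m'}),\qquad q_m(a)=0.
$$

For fixed $q$, the equilibrium strategies $x$ form a polytope $X_q$. Its constraints are the probability constraints, some equations $x_{\theta m}=0$, and some of the inequalities in (R). The coefficients of both systems come from the input, and the objective is linear on each polytope.

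For part 2, we may therefore take $q$ to be a vertex of $P_x$. Such a vertex is determined by $\ell(k-1)$ of the listed hyperplanes. Enumerate the polynomially many candidates $q$ and optimize over each $X_q$.

For part 3, apply part 1 and delete unused messages. Move $q$ to an optimal vertex of $P_x$, and then $x$ to an optimal vertex of $X_q$. The resulting equilibrium has polynomial encoding length. ∎

An equilibrium is influential exactly when one of the linear objectives $y_\theta(a)-y_{\theta'}(a)$ is positive. This gives NP membership in Theorem 2. Part 3 gives it directly in Proposition 1.

**Proof of Proposition 2.** Let $G=\lceil k/\delta\rceil$ and take a sender-optimal equilibrium. Round the coordinates of each $q_m$ up or down to multiples of $1/G$, keeping their sum equal to one. Supports do not grow, so (R) is preserved.

Every expected utility changes by at most $k/(2G)\le\delta/2$. Each state therefore uses only messages within $\delta$ of its optimum. Merging messages with the same rounded lottery preserves both properties.

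Now enumerate all nonempty sets of grid lotteries. For each, maximize the sender's payoff over $x$, subject to (R) and to each state using only $\delta$-optimal messages. These are constantly many linear programs, and the best solution has the required properties. ∎

## Appendix B. Proof of Theorem 1

Fix an equilibrium $(x,q)$ and let $P=\operatorname{conv}Q$. Since $k\le3$, this set has dimension at most two.

**Decomposing the menu.** We claim that

$$
P=\sum_j\lambda_jP_j,\qquad \lambda_j>0,\qquad \sum_j\lambda_j=1,\tag{1}
$$

where each $P_j\subseteq\Delta(A)$ is a triangle, a segment, or a point. Only the two-dimensional case needs proof.

The counterclockwise edge vectors $f_1,\dots,f_l$ of $P$ sum to zero. Every vertex of the polytope

$$
\Bigl\{c\ge0:\ \sum_ic_if_i=0,\ \sum_ic_i=1\Bigr\}
$$

has at most three nonzero coordinates. Hence $(1,\dots,1)$ is a sum of nonnegative vectors $c$ with $\sum_ic_if_i=0$ and at most three nonzero coordinates. For each such vector, the nonzero $c_if_i$ are the edges of a triangle or a segment.

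Minkowski addition adds edge vectors of the same direction, and the edge vectors determine a polygon up to translation. Thus $P$ is a translate of the sum of these triangles and segments.

Translate each summand within $\mathbb R^A$ so that every coordinate has minimum zero on it. The remaining translation vector has coordinates $\min_{q\in P}q(a)\ge0$. Regard it as one more summand, omitted if it is zero. Every summand now lies in the nonnegative orthant and has a constant coordinate sum $\lambda_j>0$. These sums add to one. Dividing each summand by $\lambda_j$ gives (1).

**Decomposing the equilibrium.** Write $q_m=\sum_j\lambda_jq_m^j$ with $q_m^j\in P_j$. By (1),

$$
\max_{q\in P}u_S(\theta,q)=\sum_j\lambda_j\max_{q\in P_j}u_S(\theta,q).
$$

If $\theta$ uses $m$, then $q_m$ attains the left side, so every $q_m^j$ is optimal for $\theta$ in $P_j$. Moreover, $\operatorname{supp}q_m^j\subseteq\operatorname{supp}q_m$. Hence $(x,q^j)$ is an equilibrium. It gives the receiver the same payoff, since $q$ and $q^j$ are both best responses to $x$. The outcomes of these equilibria average to the original outcome.

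**Reducing to three messages.** Fix $j$ and write $q_m^j=\sum_v\beta_{mv}v$ as a convex combination of the vertices of $P_j$. Use these vertices as messages, with response $v$ to message $v$, and set

$$
x'_{\theta v}=\sum_mx_{\theta m}\beta_{mv}.
$$

The outcome is unchanged. If $\beta_{mv}>0$, then $v$ is optimal in $P_j$ for every state using $m$, and $\operatorname{supp}v\subseteq\operatorname{supp}q_m$. The first fact gives (S). The second shows that each inequality in (R) for $v$ is a nonnegative combination of inequalities that held originally.

It follows that three messages suffice for every linear objective. Lemma 1(2) gives the algorithm. Applying it to all the objectives $y_\theta(a)-y_{\theta'}(a)$ decides whether an influential equilibrium exists. ∎

## Appendix C. Hardness Results: Shared Constructions

Let $D\in\{3,5\}$ and $A=\{0,1,\dots,D\}$. Action $0$ gives both players zero. We identify a lottery with a vector $q\in\mathbb R^D_{\ge0}$ satisfying $|q|:=\mathbf 1\cdot q\le1$, so $q=0$ is action $0$. A state is a pair $(s_\theta,r_\theta)$ of vectors, with utilities $s_\theta\cdot q$ and $r_\theta\cdot q$. The prior is uniform.

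For a profile, write

$$
h(s)=\max_m s\cdot q_m,\qquad R_m=\sum_\theta x_{\theta m}r_\theta,\qquad V=\sum_mR_m\cdot q_m .
$$

The receiver's payoff is $V/n$. Condition (R) says that $R_m\cdot q_m$ equals the largest of zero and the coordinates of $R_m$.

**The cone.** For $N\ge D$, put

$$
d_i=(1,i,\dots,i^{D-1}),\qquad K=\operatorname{cone}\{d_1,\dots,d_N\}.
$$

Identify a vector $s$ with the polynomial $s(z)=s_1+s_2z+\dots+s_Dz^{D-1}$, so that $s\cdot d_i=s(i)$. Write $\langle i\rangle=\operatorname{cone}\{d_i\}$ and $\langle i,j\rangle=\operatorname{cone}\{d_i,d_j\}$. We use three facts:

- Each $\langle i\rangle$ is a face of $K$, exposed by $-(z-i)^2$.
- If $D=3$, the facets are the cones $\langle i,i+1\rangle$, with indices modulo $N$, because the points $(i,i^2)$ lie on a parabola.
- If $D=5$, every $\langle i,j\rangle$ is a face, exposed by $-(z-i)^2(z-j)^2$.

Let $E$ contain one integer outer normal for each facet, so that $K=\{q:e\cdot q\le0\text{ for all }e\in E\}$. Since $D$ is fixed, $E$ can be computed in polynomial time, with entries bounded by a polynomial in $N$. Let $T=N^{O(1)}$ be an integer bound on the absolute subdeterminants of matrices whose rows lie in $\pm E$.

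**Designs.** A *design* is a list of triples $\theta=(s_\theta,w_\theta,\Phi_\theta)$. Each consists of a rational sender vector, an integer *weight*, and a proper face of $K$. We require that the weights of the triples with any given sender vector sum to zero.

Let $E_\theta$ be the set of normals in $E$ that vanish on $\Phi_\theta$. A point of $K$ lies in $\Phi_\theta$ exactly when it is orthogonal to all of $E_\theta$. The game of the design has three kinds of states.

1. Each triple gives a *design state* with sender vector $s_\theta$ and receiver vector
$$
r_\theta=w_\theta s_\theta+\sum_{e\in E_\theta}e .
$$
2. The *anchor* is given by the same formula from the triple $(-\mathbf 1,1,\{0\})$. It is not counted as a design state.
3. For each $e\in E$, let $n_e$ count the preceding states with $e\in E_\theta$. Add two *facet states*, $(e,Be)$ and $(e,-(B+n_e)e)$.

Here $B=NDT(H+1)$, where $H=\lceil\sum_\theta\|r_\theta\|_\infty\rceil$ and the sum runs over design states.

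The receiver vectors of all states sum to $-\mathbf 1$. Under (S), state $\theta$ satisfies $s_\theta\cdot q_m=h(s_\theta)$ at every message it uses. The terms involving design weights therefore cancel in $V$, as do those involving $B$. This leaves

$$
V=h(-\mathbf 1)-\Pi,\qquad
\Pi:=\sum_\theta\sum_{e\in E_\theta}\sum_mx_{\theta m}\bigl(h(e)-e\cdot q_m\bigr),\tag{2}
$$

where $\theta$ ranges over the design states and the anchor. We have $h(-\mathbf 1)\le0$, and every term of $\Pi$ is nonnegative.

Define the *load* of a message by

$$
L_m=\sum_{\text{design }\theta}x_{\theta m}w_\theta h(s_\theta).
$$

**Lemma 2.** *Every equilibrium has the following properties.*

1. *We have $0\in Q\subseteq K$. The anchor uses only the lottery $0$, the facet states of $e$ use only lotteries orthogonal to $e$, and each design state $\theta$ uses only lotteries in $\Phi_\theta$.*
2. *For each message $m$, the vector $Y_m=\sum_{\text{design }\theta}x_{\theta m}w_\theta s_\theta$ vanishes on the smallest face of $K$ containing $q_m$. In particular, $L_m=0$.*

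*Proof.* By (R), each $R_m\cdot q_m$ is nonnegative. By (2), their sum is nonpositive. Hence $h(-\mathbf 1)=\Pi=0$ and $R_m\cdot q_m=0$ for all $m$. Condition (R) then gives $R_m\le0$ coordinatewise.

Since $h(-\mathbf 1)=0$, the anchor uses only the lottery $0$. Its terms in $\Pi$ give $h(e)=0$ for every $e\in E$. Thus $Q\subseteq K$, and the claim about facet states follows from (S). The remaining terms of $\Pi$ give the claim about design states.

Part 2 is trivial if $q_m=0$. Otherwise all coordinates of $q_m\in K$ are positive, so $R_m=0$. By part 1, $R_m-Y_m$ is a linear combination of normals $e\in E$ with $e\cdot q_m=0$. Each of these vanishes on the smallest face containing $q_m$, and hence so does $Y_m$. Finally, $L_m=Y_m\cdot q_m$ by (S). ∎

For menus on the rays, zero loads are also sufficient.

**Lemma 3.** *Consider lotteries $q_0=0$ and $q_i=t_id_i$, with $t_i>0$ for $1\le i\le N$. Suppose the design states are assigned to messages $1,\dots,N$ so that (S) holds, each uses only lotteries in its face, and all loads are zero.*

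*Let $Z_1,\dots,Z_N$ satisfy $Z_i\cdot d_i=0$ and $\|Z_i\|_\infty\le1$. Then the other states can be assigned so that (S) holds and $R_i=Z_i$ for all $i\ge1$. If all $Z_i=0$, the result is an influential equilibrium.*

*Proof.* Send the anchor to message $0$. Let $R_i'$ be the contribution of the design states to $R_i$. The face and load conditions give $R'_i\cdot q_i=L_i=0$. Thus $Z_i-R_i'$ is orthogonal to $d_i$ and has norm at most $H+1$.

The normals of the facets containing $\langle i\rangle$ span $d_i^\perp$. By Cramer's rule, $Z_i-R'_i$ is a combination of these normals with coefficients $c_{ie}$ satisfying

$$
|c_{ie}|\le DT(H+1)=B/N.
$$

To add $c_{ie}e$ to $R_i$, send the facet state of $e$ with the appropriate sign to message $i$, with probability at most $1/N$. Do this for all $i$ and $e$, and send all remaining probability to message $0$. These choices satisfy (S), since they give the facet state utility $0=h(e)$.

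If all $Z_i=0$, then $R_i=0$ for $i\ge1$ and $R_0=-\mathbf 1$, so (R) holds. The anchor receives action $0$ surely and the design states do not, so the equilibrium is influential. ∎

**Additional actions.** To reach any larger fixed $k$, add actions that give the sender $0$ and the receiver $-1$ in every state. They are strictly dominated by action $0$ for the receiver and equivalent to it for the sender. They are never played after used messages in an equilibrium, so the equilibrium outcomes are unchanged.

In an approximate equilibrium, replacing these actions by action $0$ preserves all sender utilities and does not increase either player's gain from deviating. It therefore suffices to prove the hardness results for four and six actions.

**Normalization.** Both of our designs contain a *prize state*, with sender vector $\mathbf 1$ and weight zero. Given $\varepsilon$, assign it prior probability $1-\varepsilon/2$ and divide the rest equally among the other states.

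Replace each $r_\theta$ by $r_\theta/p(\theta)$, and apply one positive affine map that puts all receiver utilities in $[0,\varepsilon/2]$. In each state other than the prize state, apply a positive affine map that puts the sender's utilities in $[0,1]$.

These changes preserve (S) and (R). If the prize state receives an action in $\{1,\dots,D\}$ with probability $\rho$, the sender's payoff lies between $(1-\varepsilon/2)\rho$ and $\rho+\varepsilon/2$.

## Appendix D. Proof of Theorem 2 and Corollaries 1 and 2

We reduce from Exact Cover by 3-Sets, which is NP-complete [5]. An instance consists of three-element sets $S_1,\dots,S_J\subseteq\{1,\dots,U\}$, with $J\ge1$. It asks whether some subfamily covers every element exactly once.

**Ratios.** Let $\pi_1,\dots,\pi_U$ be the first $U$ primes. Put $N=J+U+1$ and $o=J+1$, and read ray indices modulo $N$. Define

$$
(a_i,b_i)=
\begin{cases}
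\bigl(1,\ \prod_{u\in S_i}\pi_u\bigr),&1\le i\le J,\\
(1/\pi_u,\ \pi_u),&i=J+u,\ 1\le u\le U,\\
(1,1),&i=N.
\end{cases}
$$

Choose $c_i\in\{a_i,b_i\}$ for each $i$, and select the sets $S_i$ with $c_i=b_i$. The exponent of $\pi_u$ in $\prod_ic_i$ is the number of selected sets containing $u$, plus or minus one. Hence a choice with $\prod_ic_i=1$ exists if and only if an exact cover exists. Every such choice has $c_{J+u}=1/\pi_u$ for all $u$.

**Construction.** Take $D=3$. For $i<N$ and a positive fraction $\alpha/\beta$ in lowest terms, consider the integer polynomial

$$
\alpha(i+1-z)+\beta(z-i)-(\alpha+\beta)(z-i)(z-i-1).
$$

It equals $\alpha$ at $i$, equals $\beta$ at $i+1$, and is nonpositive at every other integer. Let $s_i$ and $s_i'$ be these polynomials for $a_i$ and $b_i$, respectively. Let

$$
s_N=s_N'=1+(z-1)(z-N),
$$

which equals $1$ at $N$ and at $1$, and is nonpositive at the integers between them. For every $i$,

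$$
\frac{s_i(i)}{s_i(i+1)}=a_i,\qquad \frac{s'_i(i)}{s'_i(i+1)}=b_i .
$$

For $i<N$, *link $i$* consists of four design states:

| State | Sender vector | Weight | Face |
|---|---|---|---|
| First | $s_i$ | $+1$ | $\langle i+1\rangle$ |
| Second | $s_i$ | $-1$ | $\langle i,i+1\rangle$ |
| Third | $s_i'$ | $+1$ | $\langle i,i+1\rangle$ |
| Fourth | $s_i'$ | $-1$ | $\langle i\rangle$ |

Link $N$ has only the first and fourth states. Finally, add the prize state $(\mathbf 1,0,\langle o\rangle)$.

The game of this design has $n=6N$ states. Since $\pi_U$ is polynomially bounded in $U$, all utilities are integers of magnitude $n^{O(1)}$.

**An exact cover yields an influential equilibrium.** Choose ratios with $\prod_ic_i=1$. Define $t_i>0$ by

$$
t_{i+1}=c_it_i,\qquad |t_od_o|=1.
$$

The sequence is nondecreasing up to index $o$. It then falls by a factor of at least two at each step, until it reaches $t_N=t_1$. In particular, $t_i\ge t_1$ for all $i$.

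The numbers $|d_i|=1+i+i^2$ increase, and $|d_{i+1}|\le2|d_i|$ for $i\ge2$. Hence $|t_id_i|$ is largest at $i=o$. All $q_i=t_id_i$ are therefore lotteries, and message $o$ is optimal for the prize state. Send it there.

In every link $i$, send the first state to $i+1$ and the fourth to $i$. These messages are optimal because $a_i\le c_i\le b_i$. For $i<N$, assign the other two states as follows.

- If $c_i=a_i$, the vector $s_i$ is indifferent between $i$ and $i+1$. Send the second state to $i$ with probability $t_1/h(s_i)$, and otherwise to $i+1$. Send the third state to $i$.
- If $c_i=b_i$, the vector $s_i'$ is indifferent. Send the third state to $i+1$ with probability $t_1/h(s_i')$, and otherwise to $i$. Send the second state to $i+1$.

These probabilities are at most one, since $h(s_i),h(s_i')\ge t_i\ge t_1$.

Every link $i$, including link $N$, contributes $t_1$ to the load at $i+1$ and $-t_1$ to the load at $i$. All loads vanish. Lemma 3 gives an influential equilibrium in which the prize state never receives action $0$.

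**An influential equilibrium yields an exact cover.** Fix any equilibrium and apply Lemma 2.

We first show that design states use only lotteries on the rays. Suppose $q_m$ lies in the relative interior of $\langle i,i+1\rangle$. The only design states that can use $m$ are the second and third states of link $i$, and only if $i<N$. Thus

$$
Y_m=-\chi s_i+\chi's_i',
$$

where $\chi,\chi'$ are their probabilities of using $m$. By Lemma 2(2), this vector vanishes at $d_i$ and $d_{i+1}$. Since $a_i\ne b_i$, we obtain $\chi=\chi'=0$.

Let $t_i=\max\{t\ge0:td_i\in Q\}$. The first and fourth states of link $i$ use optimal lotteries on their prescribed rays. Therefore

$$
h(s_i)=s_i(i+1)t_{i+1},\qquad h(s_i')=s_i'(i)t_i,\qquad a_it_i\le t_{i+1}\le b_it_i.\tag{3}
$$

Consequently, the $t_i$ are either all zero or all positive.

Suppose they are all zero. Then $h(s_i)=h(s_i')=0$ for all $i$. By Lemma 2(1), every used lottery lies in some facet $\langle i,i+1\rangle$. The vector $s_i$ is strictly positive on that facet except at $0$. Hence every used lottery is $0$, and action $0$ is played in every state.

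Suppose instead that they are all positive. The states of link $i$ then use only $t_id_i$ and $t_{i+1}d_{i+1}$. Let $\varphi_i$ be their total contribution to the loads of messages with lottery $t_{i+1}d_{i+1}$. Their weights cancel, so their contribution at $t_id_i$ is $-\varphi_i$.

Only links $i-1$ and $i$ contribute to the loads at $t_id_i$. Zero loads give $\varphi_{i-1}=\varphi_i$, and so

$$
\varphi_i=\varphi_N=h(s_N)>0\qquad\text{for all }i.
$$

For $i<N$, let $\chi_i$ be the probability that the second state uses $t_id_i$. Let $\chi_i'$ be the probability that the third state uses $t_{i+1}d_{i+1}$. Then

$$
\varphi_i=\chi_ih(s_i)+\chi_i'h(s_i').
$$

If $\chi_i>0$, then (S) and (3) give $t_{i+1}=a_it_i$. If $\chi_i'>0$, they give $t_{i+1}=b_it_i$. One of these cases must occur. For link $N$, (3) gives $t_1=t_N$.

Thus $t_{i+1}/t_i\in\{a_i,b_i\}$ for every $i$. These ratios multiply to one, so an exact cover exists. Together with Lemma 1, this proves Theorem 2. ∎

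**The corollaries.** Apply the normalization of Appendix C. If an exact cover exists, the constructed equilibrium gives the sender at least $1-\varepsilon/2$. Otherwise every equilibrium always plays action $0$, and each player receives at most $\varepsilon/2$. The encoding length remains polynomial for $\varepsilon=2^{-n}$. This proves Corollary 1.

In any influential equilibrium, the fourth state of link $i$ uses $t_id_i\neq 0$, and the anchor uses $0$. At least $N+1>n/6$ messages are used. Taking instances with exact covers proves Corollary 2. ∎

## Appendix E. Proof of Proposition 1

Take the unnormalized game of Appendix D, with its $n$ states, and put $\gamma=s'_o$. Let $\Lambda\ge1$ be an integer bound on the absolute entries of $\gamma$ and of all receiver vectors. Set

$$
\nu=(n+1)^2,\qquad \eta=\tfrac12(2\Lambda\nu)^{-\nu}.
$$

Add the state $(\gamma,\eta\gamma)$, keeping the prior uniform. The receiver vectors now sum to $-\mathbf 1+\eta\gamma<0$, so the babbling payoff is zero.

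**If an exact cover exists.** Use the menu and the assignment of design states from Appendix D. Send the new state to message $o$. This is optimal, because the fourth state of link $o$ has the same sender vector and uses that message.

Let $\lambda=\eta\gamma\cdot q_o>0$ and $Z_o=\lambda\mathbf 1-\eta\gamma$. Since $|q_o|=1$, we have $Z_o\cdot q_o=0$ and $\|Z_o\|_\infty\le2\eta\Lambda\le1$. Apply Lemma 3 to the old states, with all other $Z_i$ equal to zero. Including the new state gives

$$
R_o=\lambda\mathbf 1,\qquad R_0=-\mathbf 1+\eta\gamma-\lambda\mathbf 1<0,\qquad R_i=0\ \text{ otherwise}.
$$

Thus (R) holds and $V=\lambda>0$.

**If the receiver gains.** Suppose an equilibrium has $V>0$. By (2), $V\le\eta h(\gamma)$, so $h(\gamma)>0$. By Lemma 1(1), we may keep the menu and assume that at most $n+1$ messages are used.

Fix this menu and these messages. Let $\zeta_m$ be $\eta$ times the probability that the new state uses $m$. Consider (S), (R), and the probability constraints of the old states as constraints on $(x,\zeta)\ge0$. They form a linear system in at most $\nu$ variables, with integer coefficients of magnitude at most $2\Lambda$. The parameter $\eta$ does not appear in it.

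The minimum of $\sum_m\zeta_m$ over this system is at most $\eta$ and is attained at a vertex. By Cramer's rule, it is either zero or at least $(2\Lambda\nu)^{-\nu}>\eta$. It is therefore zero.

We obtain an equilibrium of the original game with the same menu, possibly with unused messages, in which $h(s_o')>0$. By (3), its $t_i$ are positive. Appendix D then gives an exact cover. ∎

## Appendix F. Proof of Theorem 3

We reduce from 3-SAT [5]. The formula has $J\ge1$ clauses, and we may assume that no variable occurs twice in a clause.

**Construction.** Take $D=5$. Assign one ray to each variable $v$, one to each clause $C$, and a last ray $o=N$. Add unused variables if needed so that $N\ge5$. For $i\ne j$ and $\alpha\in\{1,2\}$, let

$$
g_{ij}^\alpha(z)=1+(\alpha-1)\frac{z-i}{j-i}-N(z-i)^2(z-j)^2.
$$

This polynomial equals $1$ at $i$, equals $\alpha$ at $j$, and is nonpositive at the other ray indices.

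The design consists of the prize state $(\mathbf 1,0,\langle o\rangle)$ and the following pairs. The two states of a pair share a sender vector and have opposite weights.

| Type | One pair for each | Vector | Weights | Face of positive state | Face of negative state |
|---|---|---|---|---|---|
| I | clause $C$ | $g^1_{oC}$ | $\pm1$ | $\langle C\rangle$ | $\langle o\rangle$ |
| II | literal $v$ in $C$ | $g^1_{Cv}$ | $\pm1$ | $\langle C,v\rangle$ | $\langle C\rangle$ |
| III | literal $\neg v$ in $C$ | $g^2_{Cv}$ | $\pm1$ | $\langle v\rangle$ | $\langle C,v\rangle$ |
| IV | variable $v$ and $\alpha\in\{1,2\}$ | $g^\alpha_{ov}$ | $\pm J$ | $\langle o,v\rangle$ | $\langle o,v\rangle$ |

Normalize the resulting game as in Appendix C. The calculations below use the unnormalized vectors.

**Satisfiable formulas.** Fix a satisfying assignment and let $t=1/|d_o|$. Set $t_o=t_C=t$ for all clauses $C$. Set $t_v=t$ for true variables and $t_v=t/2$ for false ones. Since $o=N$, every $t_id_i$ is a lottery and message $o$ is optimal for the prize state. Send it there.

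Send each type I state to its prescribed ray. This puts load $t$ on every clause and $-Jt$ on $o$.

Select one true literal in each clause. Its pair is indifferent between $C$ and $v$, with utility $t$. Send the positive state to $v$ and the negative state to $C$. Send both states of every other type II pair to $C$, and both states of every other type III pair to $v$. These choices are optimal because $t/2\le t_v\le t$. Each clause now has load zero, and variable $v$ has load $k_vt$, where $k_v$ counts the clauses that selected it.

For each $v$, one type IV pair is indifferent between $o$ and $v$, with utility $t$. Send its positive state to $o$. Send its negative state to $v$ with probability $k_v/J$, and otherwise to $o$. Send both states of the other type IV pair to their preferred ray.

Since $\sum_vk_v=J$, all loads vanish. Lemma 3 gives an exact equilibrium with sender payoff at least $1-\varepsilon/2$.

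**An approximate form of Lemma 2.** Fix a $\delta$-equilibrium with $\delta=n^{-c}$. Write $O^*(\cdot)$ for a bound in absolute value up to a factor $n^{O(1)}$ that may depend on $\varepsilon$ but not on $c$.

All vector entries and normalization factors are polynomially bounded. Letting the sender switch to best responses, and letting the receiver switch to action $0$ wherever this helps him, gives

$$
\sum_{\theta,m}x_{\theta m}\bigl(h(s_\theta)-s_\theta\cdot q_m\bigr)=O^*(\delta),\qquad
\sum_m\max\{0,-R_m\cdot q_m\}=O^*(\delta).\tag{4}
$$

The first bound shows that (2) holds up to $O^*(\delta)$. The second gives $V\ge-O^*(\delta)$. It follows that $h(-\mathbf 1)$, $\Pi$, and $\sum_m|R_m\cdot q_m|$ are all $O^*(\delta)$.

By (4), the anchor's expected value of $|q_m|$ is then $O^*(\delta)$. Its terms in $\Pi$ give $h(e)=O^*(\delta)$ for all $e\in E$. Hence

$$
\sum_mx_{\theta m}|e\cdot q_m|=O^*(\delta)
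$$

whenever $e\in E_\theta$ or $\theta$ is a facet state of $e$. Expanding $R_m\cdot q_m$ now yields

$$
\sum_m|L_m|=O^*(\delta).\tag{5}
$$

Put $\xi=\sqrt\delta$. For a design state or the anchor, call a message $m$ that it uses *good* for it if

$$
h(s_\theta)-s_\theta\cdot q_m\le\xi
\qquad\text{and}\qquad
|e\cdot q_m|\le\xi\ \text{ for all }e\in E_\theta.
$$

By Markov's inequality, each of these states uses good messages with probability $1-O^*(\xi)$. This probability is positive once $c$ is large.

We use the following sensitivity bound [2]. Suppose an integer matrix $F$ has $D$ columns and subdeterminants of magnitude at most $T$. If $Fq\le b$ and the system $Fq'\le b'$ is feasible, then the latter has a solution with

$$
\|q'-q\|_\infty\le DT\|b-b'\|_\infty .
$$

For each message $m$, consider the inequalities $e\cdot q\le0$ for all $e\in E$, together with $-e\cdot q\le0$ for those $e$ with $|e\cdot q_m|\le\xi$. This system is feasible, and $q_m$ violates it by $O^*(\xi)$. It therefore has a solution $\tilde q_m\in K$ at distance $O^*(\xi)$ from $q_m$. If $m$ is good for $\theta$, then $\tilde q_m\in\Phi_\theta$.

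Let $t_i$ be the largest $t\ge0$ such that $td_i=\tilde q_m$ for some $m$. It exists because the anchor has a good message. Write $X\approx X'$ when $X-X'=O^*(\xi)$. We have the following facts.

- **(a)** For every design vector $s$ and every ray $i$, $h(s)\ge s(i)t_i-O^*(\xi)$.
- **(b)** If $\theta$ has a good message with $\tilde q_m\in\langle i\rangle$, and $s_\theta(i)>0$, then $h(s_\theta)\approx s_\theta(i)t_i$.
- **(c)** On any set of messages, the *good load* is $\approx0$. Here the good load is the sum of $x_{\theta m}w_\theta h(s_\theta)$ over design states $\theta$ and their good messages in the set.

Fact (a) follows from the distance bound. Fact (b) follows from (a) and the definition of a good message. Fact (c) follows from (5) and the bound on the probability of messages that are not good.

**Recovering a satisfying assignment.** Suppose the sender's normalized payoff exceeds $\varepsilon$. Then $h(\mathbf 1)>\varepsilon/2$. Applying (b) to the prize state gives, for large $c$,

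$$
t:=t_o\ge\frac{\varepsilon}{3|d_o|}\ge n^{-O(1)}.
$$

Choose $c$ large enough that every error term below is smaller than $t/10$.

Applying (b) to both states of a type I pair gives $t_C\approx h(g^1_{oC})\approx t$. By (a), every vector $s$ of type II or III satisfies $h(s)\ge t-O^*(\xi)$. In particular, good messages of states of types I, II, and III have $\tilde q_m\ne0$.

Declare $v$ true if $t_v>3t/4$. Suppose that this assignment falsifies a clause $C$, and let

$$
M_C=\{m:\tilde q_m\in\langle C\rangle\setminus\{0\}\}.
$$

We compute the good load of $M_C$. Only states whose faces contain $\langle C\rangle$ can contribute.

*Type I.* All good messages of the positive state for $C$ lie in $M_C$. It contributes $\approx t$.

*Type II.* Let $v$ be a literal of $C$, with vector $s=g^1_{Cv}$. The negative state contributes $\approx-h(s)$. The positive state has no good message with $\tilde q_m\in\langle v\rangle$. Otherwise (b) would give $t_v\approx h(s)\ge t-O^*(\xi)$, making $v$ true.

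This positive state is also the only design state whose face meets the relative interior of $\langle C,v\rangle$. Apply (c) to the messages with $\tilde q_m$ in that relative interior. The state's contribution there is $\approx0$, so it contributes $\approx h(s)$ to $M_C$. The pair contributes $\approx0$ in total.

*Type III.* Let $\neg v$ be a literal of $C$. If the negative state had a good message in $M_C$, then (a) and (b) would give

$$
2t_v-O^*(\xi)\le h(g^2_{Cv})\approx t_C\approx t.
$$

This would make $v$ false and satisfy $C$. Hence the pair contributes nothing.

The good load of $M_C$ is therefore $\approx t$, contradicting (c). The assignment satisfies every clause. Thus, for an unsatisfiable formula, every $n^{-c}$-equilibrium gives the sender at most $\varepsilon$. ∎
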